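\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\ssupp}{\mathit{ss}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\ov}{\rightharpoonup}
\newcommand{\ol}{\overline}

\title{Loose arboreal links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
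We determine which closed subsets of the link of an arboreal singularity are loose, for every tree and every orientation of its edges. The case of linear trees is due to Murphy. The top cells of the link are indexed by subtrees, and a cell is loose exactly when its subtree can be reached from those of the punctured cells by two elementary operations. This happens exactly when no sheaf, of any rank, has the cell in its singular support. Sheaves of finite rank suffice for Dynkin trees, but not in general: the link of a star with five leaves has a closed subset with no loose cell and no nonzero sheaf of finite rank.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the flexibility of singular Legendrians. Nadler~\cite{N} introduced arboreal singularities as combinatorial local models for Lagrangian skeleta. Their strata are indexed by correspondences of trees, and their microlocal sheaves are modules over trees. Murphy~\cite{Marb} proved that for a linear tree, a closed subset of the Legendrian link of the singularity is loose if and only if it supports no nontrivial constructible sheaves.

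We settle the corresponding problem for all trees. The linear statement does not extend as it stands. It becomes true for every tree, one cell at a time, once sheaves of infinite rank are allowed. The results are stated below, and earlier work is discussed in Section~\ref{s motivation}.

\subsection{Summary}

By a {\em directed tree} $T$, we will mean a finite tree with at least one edge, together with an orientation of each edge. By a {\em subtree}, we will mean a nonempty connected full subgraph. We write $|T|$ for the number of vertices.

Fix an integer $d\geq \max(2,|T|-2)$. The {\em arboreal link} is a compact singular Legendrian
$$
\Lambda_T\subset J^1\R^d=\R^{2d+1}
$$
whose front is described in Section~\ref{s front}. For $d=|T|-2$, it is the link of the arboreal singularity $\mathsf L_T$. For larger $d$, it is the link of the product of $\mathsf L_T$ with a Euclidean space. It has one open top-dimensional cell $D_S$ for each subtree $S\subset T$.

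Let $Z\subset \Lambda_T$ be a closed subset, and set
$$
W(Z)=\{S\subset T \text{ a subtree} \mid D_S\not\subset Z\}.
$$
A cell $D_S\subset Z$ is {\em loose in $Z$} if it has a loose chart, in the sense of~\cite{Mloose}, that is disjoint from the rest of $Z$. We call $Z$ {\em loose} if every cell contained in it is loose in it.

Looseness will be governed by the following combinatorics. Given subtrees $S,S'$, we write $S\ov S'$, and say that $S$ {\em overlaps} $S'$, when:
\begin{enumerate}
\item the intersection $I=S\cap S'$ is nonempty,
\item every edge joining $I$ to $S\setminus I$ points away from $I$, and
\item every edge joining $I$ to $S'\setminus I$ points toward $I$.
\end{enumerate}

\begin{defn}\label{defn closure}
The {\em closure} $\ol W$ of a set $W$ of subtrees is the smallest set of subtrees containing $W$ and stable under the following operations.

{\em Joining.} From disjoint subtrees $S,S'$ joined by an edge, form $S\cup S'$.

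{\em Splitting.} From subtrees $S\ov S'$, form $S\cap S'$ and each connected component of $S\setminus S'$ and of $S'\setminus S$.
\end{defn}

Fix a field $k$. Let $\Sh_Z$ denote the derived category of compactly supported bounded complexes of sheaves of $k$-vector spaces on $\R^d\times \R$ with singular support in $Z$. We put no finiteness condition on stalks. An object has {\em finite rank} if each of its stalks has finite-dimensional total cohomology.

\begin{thm}\label{thm main}
Let $T$ be a directed tree, $Z\subset\Lambda_T$ a closed subset, and $W=W(Z)$.

For a subtree $S\notin W$, the following are equivalent:
\begin{enumerate}
\item The cell $D_S$ is loose in $Z$.
\item The cell $D_S$ is disjoint from the singular support of every object of $\Sh_Z$.
\item The subtree $S$ belongs to $\ol W$.
\end{enumerate}
\end{thm}

\begin{corollary}\label{cor main}
A closed subset $Z\subset \Lambda_T$ is loose if and only if $\Sh_Z=0$, and this holds if and only if $\ol{W(Z)}$ contains every one-vertex subtree.

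The last condition is independent of $k$ and $d$, and can be tested in time polynomial in $|T|$ and $|W(Z)|$.
\end{corollary}

\begin{example}
Let $T$ be the $A_n$-tree with all edges pointing the same way. Its subtrees are the intervals $[i,j)$ with $0\leq i<j\leq n$, which we may regard as morphisms $i\to j$ in an ordered set. Joining, together with the splitting of nested intervals, is the two-out-of-three property. Splitting $[i,l)$ and $[j,m)$, for $i<j<l<m$, produces $[i,j)$, $[j,l)$ and $[l,m)$. This is the two-out-of-six property which governs Murphy's theorem.
\end{example}

For linear trees, there is no need for sheaves of infinite rank. This persists for Dynkin trees, but it fails for a tree with six vertices.

\begin{thm}\label{thm rank}
(1) Suppose the underlying tree of $T$ is of type $A$, $D$ or $E$. Then Theorem~\ref{thm main} and Corollary~\ref{cor main} remain true when only objects of finite rank are allowed.

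(2) Let $T$ be the star with five leaves and all edges pointing to the center, and let $d=4$. One can delete six of the $37$ top cells of $\Lambda_T$ to obtain a closed subset $Z$ such that no cell is loose in $Z$, and yet, over every field, each finite rank object of $\Sh_Z$ is zero.
\end{thm}

\subsection{Motivation}\label{s motivation}

Loose Legendrians are classified by formal data~\cite{Mloose}, and they are the attaching spheres of flexible Weinstein manifolds~\cite{CE}. Their sheaf-theoretic and holomorphic curve invariants vanish. In general the vanishing of such invariants does not imply looseness, as shown by Ekholm~\cite{Ek} and Lazarev--Sylvan~\cite{LS}. On the other hand, arbitrary Legendrian singularities can be deformed to arboreal ones without changing their microlocal sheaves~\cite{Nexp}, and polarized Weinstein manifolds admit arboreal skeleta~\cite{AGEN}. All trees are allowed in these results. It is thus natural to ask whether sheaves detect looseness in all of the local models.

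The closest earlier work is Murphy's paper~\cite{Marb}, which answers this for linear trees. To our knowledge, the other trees have not been treated. We adopt her strategy of finding loose cells by elementary moves and then iterating the moves by means of the $h$-principle. The first two moves of Proposition~\ref{prop moves} extend hers.

Branching brings two new phenomena. First, the cokernel of a map between indecomposable modules can be decomposable, so we need a geometric counterpart of passing to direct summands. This is the third move of Proposition~\ref{prop moves}. A related mechanism, in which carving out a disk makes a Legendrian loose, appears in~\cite{LS}. Second, the algebra that remains after cells are deleted can be nonzero and still have no finite-dimensional modules. This is familiar from Leavitt's algebras~\cite{Le}, and Sivek~\cite{Si} found it in the contact homology of Legendrian knots.

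Our method rests on the central idea of~\cite{N}, that the same combinatorics of subtrees and their quotients controls both the geometry of the singularity and its sheaves. Each of our moves is read off from a correspondence
$$
R\twoheadleftarrow X\hookrightarrow T
$$
in which $R$ is a star. Each of our obstructions is a sheaf built from a module over $T$. The proof consists of showing that every cell is reached by the moves or else is detected by one of these sheaves.

\section{Arboreal links}

\subsection{Front construction}\label{s front}

Let $T$ be a directed tree with edge set $E$. We write $t(e)$ and $h(e)$ for the tail and head of an edge $e$. Since $|E|\leq d+1$, we may label $|E|$ of the coordinates of $\R^{d+1}$ as $x_e$, for $e\in E$. Let $S^d\subset\R^{d+1}$ be the unit sphere.

Fix a smooth function $\chi:\R\to\R$ with $\chi(s)=0$ for $s\leq 0$, and $\chi'(s)>0$ for $s>0$. Fix a vertex $\rho$. Since $T$ is a tree, there are unique functions $f_v:S^d\to\R$, indexed by the vertices, such that
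\begin{equation}\label{eq heights}
f_\rho=0,\qquad f_{t(e)}-f_{h(e)}=\chi(x_e)\quad\text{for all } e\in E.
\end{equation}
They all vanish where every $x_e$ is negative. Remove from $S^d$ a small closed round disk lying in that region, and identify the complement $\Omega$ with an open ball in $\R^d$.

Consider the standard Legendrian unknot in $J^1\R^d$. Its front in $\R^d\times\R$ consists of two graphs over a ball containing $\ol\Omega$, which meet in a cusp edge. Arrange that over $\Omega$, the upper graph is $z=0$ and the lower graph lies below $z=-(|E|+2)\chi(1)$.

\begin{defn}
For a vertex $v$, let $\Lambda_v\subset J^1\R^d$ be the Legendrian sphere obtained by replacing the upper graph over $\Omega$ with the graph of $f_v$.

The {\em arboreal link} is the union $\Lambda_T=\bigcup_v\Lambda_v$.
\end{defn}

We parametrize the spheres by maps $\lambda_v:S^d\to\Lambda_v$, with $\lambda_v=j^1f_v$ on $\Omega$, and with all of the $\lambda_v$ equal on the removed disk.

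\begin{lemma}\label{lem meet}
We have $\lambda_u(x)=\lambda_v(x)$ if and only if $x_e\leq 0$ for every edge $e$ of the path from $u$ to $v$.
\end{lemma}

\begin{proof}
The difference $g=f_u-f_v$ is the sum of $\pm\chi(x_e)$ over the edges of the path. Its $1$-jet vanishes if all these $x_e$ are nonpositive.

Conversely, suppose the $1$-jet vanishes at $x$ and one of these coordinates is positive. Since $g(x)=0$, two edges $e,e'$ of opposite signs have $x_e,x_{e'}>0$. Since $x$ is a critical point on the sphere, there is a number $c$ with $\chi'(x_e)=cx_e$ and $-\chi'(x_{e'})=cx_{e'}$. This is impossible.
\end{proof}

\begin{remark}
Thus the cone over $\Lambda_T$ is glued from one Euclidean space for each vertex, along one halfspace for each edge. When $d=|T|-2$, this is the gluing that defines $\mathsf L_T$ in~\cite[Section~2.1]{N}, up to the signs of the coordinates. The rooted trees of~\cite{N} are the case where all edges point toward $\rho$.

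Fronts of this kind, drawn over a Venn diagram, appear in~\cite{Sh,Marb}. Here the Venn diagram is formed by coordinate hemispheres. We work with this model throughout, for an arbitrary choice of $\chi$.
\end{remark}

For a subtree $S$, let $O_S\subset S^d$ be the open set defined by
$$
x_e<0 \text{ for } e \text{ with both ends in } S,\qquad x_e>0\text{ for } e \text{ with exactly one end in } S.
$$

\begin{defn}
The {\em cell} of a subtree $S$ is $D_S=\lambda_v(O_S)$, for any vertex $v$ of $S$.

A point $\lambda_v(x)\in D_S$, with $x\in\Omega$, is {\em plain} if near its image in $\R^d\times \R$, the front of $\Lambda_T$ consists of the graph of $f_v$ alone.
\end{defn}

In the notation of~\cite{N}, this is the stratum of the correspondence $\mathit{pt}\twoheadleftarrow S\hookrightarrow T$.

\begin{lemma}\label{lem cells}
The cells $D_S$ are disjoint, open in $\Lambda_T$, and diffeomorphic to $\R^d$. Each contains a plain point. The complement of their union lies in finitely many isotropic spheres of dimension $d-1$.
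\end{lemma}

\begin{proof}
By Lemma~\ref{lem meet}, a point of $D_S$ lies on $\Lambda_w$ exactly when $w\in S$, and these spheres agree near it. The set $O_S$ lies in an open hemisphere and is convex under central projection. For $v\in S$ and $w\notin S$, the function $f_w-f_v$ has no critical zeros in $O_S$. Hence a generic point of $O_S\cap\Omega$ gives a plain point.

Finally, if every $x_e$ is nonzero, then $\lambda_v(x)\in D_S$, where $S$ is the component of $v$ after the edges with $x_e>0$ are deleted. So the complement of the cells lies in the union of the spheres $\lambda_v(\{x_e=0\})$.
\end{proof}

\subsection{Combinatorial description}

By a {\em module} $M$, we will mean a representation of the quiver $T$ by arbitrary $k$-vector spaces $M(v)$ and linear maps $M(t(e))\to M(h(e))$. The category of modules is hereditary, so every complex is quasi-isomorphic to the sum of its shifted cohomologies.

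For a subtree $S$, let $N_S$ be the module with $k$ at the vertices of $S$, zero elsewhere, and identity maps along the edges of $S$. The standard projective resolution gives
\begin{equation}\label{eq rhom}
\RHom(N_S,M)\simeq\Big(\bigoplus_{v\in S}M(v)\longrightarrow\bigoplus_{t(e)\in S}M(h(e))\Big),
\end{equation}
where the $e$-component of the differential sends $(m_v)$ to $M(e)m_{t(e)}-m_{h(e)}$, with $m_v=0$ for $v\notin S$.

\begin{lemma}\label{lem hom}
We have $\Hom(N_S,N_{S'})\simeq k$ if $S\ov S'$, and $\Hom(N_S,N_{S'})=0$ otherwise.

A nonzero morphism has image $N_{S\cap S'}$. Its kernel and cokernel are the sums of the modules $N_C$, for $C$ a component of $S\setminus S'$ and of $S'\setminus S$ respectively.
\end{lemma}

\begin{proof}
A morphism is given by a scalar at each vertex of $I=S\cap S'$, and these scalars agree since $I$ is connected. An edge from $S\setminus I$ to $I$, or from $I$ to $S'\setminus I$, forces the scalar to vanish. No other edge imposes a condition.
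\end{proof}

Given a set $W$ of subtrees, let us perform the following reduction. As long as the set has distinct members $S\ov S'$, replace the two of them by $S\cap S'$ and the components of $S\setminus S'$ and $S'\setminus S$. Each step lowers the total number of vertices of the members. So after at most $|T|\cdot|W|$ steps we reach a set $\cB\subset\ol W$ in which no member overlaps another. By construction, each member of $W$ is a disjoint union of members of $\cB$.

\begin{prop}\label{prop thick}
For a subtree $S$, the following are equivalent:
\begin{enumerate}
\item $S\in \ol W$.
\item $N_S$ lies in the thick subcategory generated by the $N_{S'}$, for $S'\in W$.
\item $S$ is a disjoint union of members of $\cB$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) $\Rightarrow$ (2). Joining produces an extension. For splitting, the cone of a morphism of modules is the sum of its cokernel and its shifted kernel. So a thick subcategory containing the source and target contains all summands of the kernel and cokernel, and hence also the image. Now apply Lemma~\ref{lem hom}.

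(2) $\Rightarrow$ (3). By Lemma~\ref{lem hom}, the modules $N_B$, for $B\in\cB$, have scalar endomorphisms and no nonzero morphisms between them. By Ringel's simplification theorem~\cite[\S1.2]{Ri}, the modules with a finite filtration by such a collection form a subcategory $\mathcal A$ closed under kernels, cokernels and extensions. The bounded complexes with cohomology in $\mathcal A$ therefore form a thick subcategory.

A partition of a subtree $S'$ into subtrees gives a filtration of $N_{S'}$ by the corresponding modules, since the quotient tree has no oriented cycles. Thus $N_{S'}\in\mathcal A$ for all $S'\in W$, and (2) implies $N_S\in\mathcal A$. Since $N_S$ has dimension at most one at each vertex, the supports of its subquotients partition $S$.

(3) $\Rightarrow$ (1). Join adjacent parts repeatedly.
\end{proof}

\begin{corollary}\label{cor module}
Suppose $S\notin\ol W$. Then there is a module $M$ such that
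$$
\RHom(N_S,M)\not\simeq 0,\qquad \RHom(N_{S'},M)\simeq 0\quad\text{for all } S'\in W.
$$
If the underlying tree is of type $A$, $D$ or $E$, then $M$ can be chosen finite-dimensional.
\end{corollary}

\begin{proof}
We use Neeman's localization theorem~\cite{Ne} in the following form. In a compactly generated triangulated category, suppose a compact object $N$ is not in the thick subcategory generated by a set of compact objects. Then $N$ has a nonzero morphism to some object right orthogonal to all shifts of that set.

By Proposition~\ref{prop thick}, this applies to $N_S$ in the derived category of all modules. It gives a complex with the two required properties, and one of its cohomology modules will serve as $M$.

In the Dynkin case, the path algebra has finite representation type by Gabriel's theorem. So $M$ is a direct sum of finite-dimensional modules~\cite{RT}, and one of the summands will serve.
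\end{proof}

\section{Loose cells}

\subsection{Loose charts}

Let us first review some notions from~\cite{Mloose}, following the accounts in~\cite[Chapter~7]{CE} and~\cite[Section~2]{EM}.

By a {\em kink}, we will mean a planar front with one cusp whose two branches then cross once transversely. Fix the standard closed box $Q\subset J^1\R$ containing a smoothly unknotted Legendrian arc $\kappa$ whose front is a kink and whose ends lie on $\partial Q$. For $d\geq 2$, the model {\em chart} is the pair
\begin{equation}\label{eq chart}
\big(Q\times\{|q|\leq b,\ |p|\leq c\},\ \ \kappa\times\{|q|\leq b,\ p=0\}\big)\subset J^1\R\times T^*\R^{d-1},
\end{equation}
where $bc$ exceeds a constant determined by $Q$. For $d=1$, we take the model chart to be $(Q,\kappa)$. A Legendrian curve whose front contains a kink or a zigzag, met by no other strand, is stabilized, and so has such a chart.

Let $Y$ be a contact manifold of dimension $2d+1$, and $Z\subset Y$ a closed subset. By a {\em sheet} of $Z$, we will mean a connected Legendrian submanifold $D$ which is an open subset of $Z$. It is properly embedded in the open set
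$$
Y_D=Y\setminus(Z\setminus D).
$$

\begin{defn}
A {\em chart for $D$ in $Z$} is a compact set $U\subset Y_D$ such that $(U,U\cap D)$ is contactomorphic to a model chart.

When $d\geq 2$ and a chart exists, we say that $D$ is {\em loose in $Z$}.
\end{defn}

Note that a sheet which is loose in $Z$ is loose in any closed subset of $Z$ that contains it.

\begin{lemma}\label{lem slide}
Every compactly supported diffeotopy of $D$ extends to a compactly supported contact isotopy of $Y_D$.

In particular, if $D$ has a chart in $Z$, then it has one that meets $D$ only within any prescribed nonempty open subset.
\end{lemma}

\begin{proof}
Lift the generating vector field to a standard neighborhood of $D$ in $J^1D$. Its contact Hamiltonian vanishes on $D$, and we may cut it off. For the second assertion, a chart meets $D$ in a compact disk, which a diffeotopy carries into the given open set.
\end{proof}

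We will use the following results from the references above. Formal isotopies are understood to have compact support.

\begin{thm}[Murphy]\label{thm h}
Consider connected, properly embedded Legendrians in a contact manifold of dimension at least five.

(1) A formal Legendrian embedding which is genuine outside a compact set is formally isotopic to a $C^0$-close loose Legendrian embedding.

(2) Two loose Legendrians which are formally isotopic are related by a compactly supported contact isotopy.

(3) In a Darboux chart, create a cusp edge in the front by a Legendrian isotopy. Near this edge, push one branch through the other over a compact domain of Euler characteristic zero. The result is loose and is formally isotopic to the original.
\end{thm}

The next lemma allows us to ignore loose sheets when looking for further ones.

\begin{lemma}\label{lem ignore}
Let $D$ and $D'$ be disjoint sheets of $Z$. If $D$ is loose in $Z$, and $D'$ is loose in $Z\setminus D$, then $D'$ is loose in $Z$.
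\end{lemma}

\begin{proof}
Let $U$ be a chart for $D'$ in $Z\setminus D$. As a smooth pair, $(U,U\cap D')$ is a ball with an unknotted disk. So there is a diffeotopy $\psi_s$ of $Y$ which preserves $D'$ and carries $U$ into an arbitrarily small neighborhood of a point of $D'$. We may take its support to be a compact neighborhood of $U$ disjoint from $Z\setminus(D\cup D')$. Since $D'$ is open in $Z$, we may arrange that $\psi_1(U)$ misses $D$.

The submanifolds $\psi_s^{-1}(D)$ form a compactly supported smooth isotopy of $D$ in $Y_D$, and the last of them misses $U$. Cover this isotopy by formal Legendrian structures. By Theorem~\ref{thm h}(1), we obtain a loose Legendrian in $Y_D$ which misses $U$ and is formally isotopic to $D$. By Theorem~\ref{thm h}(2), it equals $\varphi(D)$ for a compactly supported contactomorphism $\varphi$ of $Y_D$. Since $\varphi$ fixes $Z\setminus D$, the set $\varphi^{-1}(U)$ is a chart for $D'$ in $Z$.
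\end{proof}

\subsection{Slices}

We will find charts by restricting the front to an arc in the base. For smooth Legendrians this is a familiar device, see for example~\cite{CM}. Here the slices are singular, and we begin with them.

By a {\em flat cusp}, we will mean a point where a front consists of the graphs of two smooth functions over one side of $\theta=\theta_0$, which agree to infinite order at $\theta_0$ and differ elsewhere nearby.

\begin{lemma}\label{lem curves}
Let $Y\subset J^1\R$ be the set of all jets over an open strip in the $(\theta,z)$-plane. Let $K\subset Y$ be a closed subset whose front is one of the following.

(a) A {\em free end}: one smooth graph that stops at an interior point of the strip.

(b) A {\em zigzag} made of three smooth graphs and two flat cusps.

(c) A {\em figure eight} made of two smooth graphs over a closed interval, which meet in flat cusps at its ends and cross once transversely in between.

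Then every open arc $\Delta\subset K$ avoiding the endpoint and the cusps has a chart in $K$.
\end{lemma}

\begin{proof}
In case (a), extend $K$ past its endpoint to a properly embedded Legendrian curve $K'$ containing a zigzag. By Lemma~\ref{lem slide}, there is a chart for $K'$ meeting it only within $\Delta$. This is also a chart in $K$.

In cases (b) and (c), choose around each flat cusp a small open box in the plane which meets the front only in the two branches. Shrinking $\Delta$, we may assume it avoids these boxes. Identify such a box with $\R^2$ by a diffeomorphism preserving vertical lines, so that the branches are graphs over $\theta\geq 0$. After a further map $z\mapsto a(\theta)z+b(\theta)$, with $a>0$, the branches are $z=\pm\theta^{3/2}$ for $\theta\geq 1$. These maps identify the set $N$ of jets over the box with $J^1\R$.

Let $K'$ be obtained from $K$ by replacing each $K\cap N$ with the smooth Legendrian whose front is $z^2=\theta^3$. Thus $K$ and $K'$ agree outside compact subsets of the sets $N$. The curve $K'$ is connected and its front contains a zigzag or a kink. By Lemma~\ref{lem slide}, it has a chart $U$ with $U\cap K'\subset\Delta$. In particular, $U$ misses a neighborhood of the origin of each $N$.

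On $N$, with slope coordinate $y$, consider the contact flow
$$
(\theta,y,z)\mapsto(e^{-2s}\theta,\ e^{-s}y,\ e^{-3s}z).
$$
It preserves $K'\cap N$, so its Hamiltonian vanishes on $K'$, and the flow of any cutoff of the Hamiltonian also preserves $K'$. Cutting off outside a large box and flowing for a long time, we obtain a contactomorphism $\psi$, compactly supported in the sets $N$, that preserves $K'$ and carries $K\setminus K'$ off $U$. It fixes $\Delta$. Hence $\psi(K)\cap U=K'\cap U$, and $\psi^{-1}(U)$ is a chart for $\Delta$ in $K$.
\end{proof}

Now let $Z\subset\Lambda_T$ be closed, and let $\gamma\subset\Omega$ be an embedded open arc. Restriction of jets gives a map $r:J^1\Omega|_\gamma\to J^1\gamma$. We call $Z_\gamma=r(Z|_\gamma)$ the {\em slice} of $Z$.

\begin{lemma}\label{lem slice}
Let $D_S\subset Z$ be a cell and $v$ a vertex of $S$. Suppose an open arc $\Delta\subset Z_\gamma$ has a chart in $Z_\gamma$, and its preimage in $Z|_\gamma$ lies in $j^1f_v(O_S\cap\Omega)$.

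Then $D_S$ is loose in $Z$.
\end{lemma}

\begin{proof}
Subtracting $f_v$ is a contactomorphism of $J^1\Omega$, so we may assume $f_v=0$. Choose tubular coordinates $(\theta,q)$ along $\gamma$, so that the jet space is locally $J^1\gamma\times T^*\R^{d-1}$.

Let $U$ be the given chart, and $\Delta'\subset\Delta$ a relatively compact open arc containing $U\cap Z_\gamma$. For small $\epsilon_0$, the part $D'$ of the zero section over $\Delta'\times\{|q|<\epsilon_0\}$ is an open subset of $D_S$. The set $Z\setminus D'$ is compact, and it misses the closed set $U\times\{q=0\}$, in which $p$ is arbitrary. Hence for small $b>0$,
$$
Z\cap\big(U\times\{|q|\leq b\}\big)=(U\cap\Delta)\times\{|q|\leq b,\ p=0\}.
$$

Let $\iota:Q\to U$ be the contactomorphism defining the chart, and $g$ its conformal factor. The map $(u,q,p)\mapsto(\iota(u),q,g(u)p)$ is a contact embedding of the model~\eqref{eq chart} into $U\times\{|q|\leq b\}$, for every $c$. Taking $c$ large gives a chart for $D_S$ in $Z$.
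\end{proof}

\subsection{Moves}

For subtrees $S,S'$, let us write $\Lambda(S,S')=\Lambda_T\setminus(D_S\cup D_{S'})$.

\begin{prop}\label{prop moves}
(1) Suppose an edge divides a subtree $X$ into subtrees $X_1,X_2$. If $S,S'$ are two of $X,X_1,X_2$, then the cell of the third is loose in $\Lambda(S,S')$.

(2) Suppose $S\ov S'$ and neither contains the other. Then $D_{S\cap S'}$ is loose in $\Lambda(S,S')$.

(3) Suppose $I\subset X$ are subtrees, $X\setminus I$ has at least two components, and the edges joining $I$ to these components all point toward $I$ or all point away from $I$. Then for each component $C$, the cell $D_C$ is loose in $\Lambda(I,X)$.
\end{prop}

\begin{proof}
In (1), set $I=X_1$. In (2), set $I=S\cap S'$ and $X=S\cup S'$. In all three cases, call $x_e$ {\em active} if the edge $e$ joins $I$ to a component of $X\setminus I$. Call the other coordinates of $\R^{d+1}$ {\em passive}.

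We will use arcs $\gamma$ along which the vector of active coordinates has length at most $\delta$. The passive coordinates will all have the same absolute value $a>0$, determined by the requirement that $\gamma$ lie on the sphere. We take a passive coordinate to be positive if it belongs to an edge with exactly one end in $X$, and negative otherwise. If there are passive coordinates, we take $\delta$ so small that $\chi(a)>3\chi(\delta)$ along $\gamma$. If there are none, then $X=T$ and we take $\delta=1$.

Measure heights over $\gamma$ relative to the common value of the $f_v$, for $v\in I$. By~\eqref{eq heights}, all vertices of a component of $X\setminus I$, attached by the edge $e$, have the same height. This height is $\chi(x_e)$ if $e$ points toward $I$, and $-\chi(x_e)$ otherwise. Vertices outside $X$ have height of absolute value at least $\chi(a)-\chi(\delta)>2\chi(\delta)$. The lower graph of the unknot is also below height $-2\chi(\delta)$. So we may confine our attention to the strip of heights $(-2\chi(\delta),2\chi(\delta))$, where only vertices of $X$ contribute.

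(1) There is one active coordinate $x_e$, and there are passive coordinates since $d\geq 2$. Take $x_e=\theta$, for $\theta$ near zero. The cell $D_X$ lies over $\theta<0$, and the cells $D_{X_1},D_{X_2}$ lie over $\theta>0$. When two of the three are removed, the slice is a free end. Apply Lemmas~\ref{lem curves}(a) and~\ref{lem slice}.

In the remaining cases we divide the active coordinates into two nonempty groups, of sizes $m_1$ and $m_2$. We set those of the first group equal to $\delta\cos\theta/\sqrt{m_1}$, and those of the second equal to $\delta\sin\theta/\sqrt{m_2}$. Write
$$
\alpha(\theta)=\chi(\delta\cos\theta/\sqrt{m_1}),\qquad \beta(\theta)=\chi(\delta\sin\theta/\sqrt{m_2}).
$$
The parameter $\theta$ will run over a small open neighborhood of a closed interval on which $\cos\theta\geq0$ or $\sin\theta\geq 0$. This ensures that $\gamma\subset\Omega$.

(2) Let the first group consist of the edges joining $I$ to $S\setminus I$, and the second of those joining $I$ to $S'\setminus I$. Use the interval $[0,\pi/2]$. The heights that occur are $-\alpha$, $0$ and $\beta$.

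The graph of height zero belongs to $D_{S'}$ over $\theta<0$, to $D_I$ over $(0,\pi/2)$, and to $D_S$ over $\theta>\pi/2$. So the front of the slice of $\Lambda(S,S')$ consists of
$$
z=-\alpha \text{ over } \theta\leq\pi/2,\qquad z=0\text{ over }[0,\pi/2],\qquad z=\beta\text{ over }\theta\geq0.
$$
This is a zigzag with flat cusps. Only the vertices of $I$ contribute to the interior of its middle branch. Apply Lemmas~\ref{lem curves}(b) and~\ref{lem slice}.

(3) Let the first group consist of the edge joining $I$ to $C$, and the second of the other active edges. Use the interval $[-\pi/2,\pi]$. Up to a common sign, the heights that occur are $0$, $\alpha$ and $\beta$.

Outside the interval all three heights vanish, and their common graph belongs to $D_X$. Over $(0,\pi/2)$, the graph of height zero belongs to $D_I$. Over the rest of the interval, it coincides with the graph of $\alpha$ or of $\beta$. So up to the common sign, the front of the slice of $\Lambda(I,X)$ consists of
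$$
z=\alpha\quad\text{and}\quad z=\beta\quad\text{over }[-\pi/2,\pi].
$$
The function $\alpha-\beta$ is positive on $(-\pi/2,0]$, has negative derivative on $(0,\pi/2)$, and is negative on $[\pi/2,\pi)$. Hence the front is a figure eight with flat cusps. Only the vertices of $C$ contribute to the graph of $\alpha$ over $(-\pi/2,0)$, and this arc lies in $D_C$. Apply Lemmas~\ref{lem curves}(c) and~\ref{lem slice}.
\end{proof}

\begin{thm}\label{thm loose}
Let $Z\subset\Lambda_T$ be a closed subset, and $W=W(Z)$.

For every $S\in\ol W\setminus W$, the cell $D_S$ is loose in $Z$.
\end{thm}

\begin{proof}
Let us first treat the closed set $\Lambda_W$ obtained from $\Lambda_T$ by deleting the cells of $W$ entirely. Let $\cL$ consist of $W$ together with all subtrees whose cells are loose in $\Lambda_W$.

Suppose $S,S'\in\cL$ are distinct, and the cell of a third subtree $C\notin W$ is loose in $\Lambda(S,S')$. Then $D_C$ is loose in the smaller set $\Lambda_W\setminus(D_S\cup D_{S'})$. Each of $D_S,D_{S'}$ is either absent from $\Lambda_W$ or loose in it. Applying Lemma~\ref{lem ignore} at most twice, we find that $C\in\cL$.

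Thus $\cL$ is stable under the three moves of Proposition~\ref{prop moves}. Move (1) shows that it is stable under joining. For splitting, let $S\ov S'$ be distinct members of $\cL$, and $I=S\cap S'$. If one contains the other, the components of the difference belong to $\cL$, by move (1) if there is only one and by move (3) otherwise. If neither contains the other, then $I\in\cL$ by move (2), and we apply the nested case to $S\ov I$ and $I\ov S'$. We conclude that $\ol W\subset\cL$.

Now let $U$ be a chart for $D_S$ in $\Lambda_W$. For $S'\in W$, the set $U\cap D_{S'}$ is a compact subset of $D_{S'}\simeq\R^d$. A compactly supported diffeotopy carries it into the nonempty open set $D_{S'}\setminus Z$. By Lemma~\ref{lem slide}, this diffeotopy extends to a contact isotopy fixing the rest of $\Lambda_T$. Doing this for each $S'\in W$ in turn carries $U$ to a chart for $D_S$ in $Z$.
\end{proof}

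\section{Microlocal sheaves}

\subsection{Stalk calculation}

We identify $J^1\R^d$ with an open subset of the cosphere bundle of $\R^d\times\R$, sending $(x,y,z)$ to the ray through $dz-y\,dx$. We write $\ssupp(\cF)$ for the singular support of $\cF$ in the cosphere bundle, with the conventions of~\cite{KS}. The facts about singular support used below require no finiteness of stalks.

Suppose that near a smooth hypersurface $\{\phi=0\}$, the singular support of $\cF$ lies in the codirection $d\phi$ along the hypersurface. Then $\cF$ is locally constant on $\{\phi\geq0\}$ and on $\{\phi<0\}$. The {\em microlocal stalk} $\mu(\cF)$ is the cone of the generization map from the first region to the second. It vanishes if and only if the codirection is absent from $\ssupp(\cF)$. In particular, this applies at each plain point of $\Lambda_T$, with $\phi=z-f_v$.

\begin{lemma}\label{lem invol}
(1) If $\ssupp(\cF)\subset Z$ and $D$ is a sheet of $Z$, then $\ssupp(\cF)$ either contains $D$ or is disjoint from it.

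(2) If $\ssupp(\cF)\subset\Lambda_T$, then $\ssupp(\cF)$ is the closure of the union of the cells that it contains.
\end{lemma}

\begin{proof}
By the involutivity theorem~\cite[Theorem~6.5.4, Proposition~6.5.2]{KS}, if a function vanishes on the singular support within an open set, then its Hamiltonian flow preserves the singular support there. Applied to functions vanishing on $D$, this shows that $\ssupp(\cF)\cap D$ is open as well as closed in $D$. This proves (1).

The same theorem shows that no nonempty open subset of $\ssupp(\cF)$ lies in an isotropic submanifold of dimension less than $d$. If (2) failed, then by (1) and Lemma~\ref{lem cells}, a nonempty open subset of $\ssupp(\cF)$ would be covered by finitely many compact such submanifolds. A smaller nonempty open subset would then lie in one of them.
\end{proof}

Following~\cite[Section~4.1]{N}, we attach a sheaf to each vertex. Let $\cP_v$ be the constant sheaf $k$ on the region enclosed by the front of $\Lambda_v$, with the lower boundary included and the upper boundary and cusp edge excluded, extended by zero. Then $\ssupp(\cP_v)=\Lambda_v$. For each edge $e$, the inequality $f_{h(e)}\leq f_{t(e)}$ gives a morphism $i_e:\cP_{h(e)}\to\cP_{t(e)}$.

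\begin{defn}
For a module $M$, define the two-term complex
$$
\cF_M=\Big(\bigoplus_v\cP_v\otimes M(v)\longrightarrow\bigoplus_e\cP_{t(e)}\otimes M(h(e))\Big),
$$
whose differential has $e$-component $1\otimes M(e)$ on the summand $v=t(e)$, and $-i_e\otimes1$ on the summand $v=h(e)$.
\end{defn}

\begin{prop}\label{prop stalk}
The complex $\cF_M$ is compactly supported, and has finite rank if $M$ is finite-dimensional.

Its singular support is the closure of the union of the cells $D_S$ for which $\RHom(N_S,M)\not\simeq0$.
\end{prop}

\begin{proof}
The first assertion is clear. Each term of $\cF_M$ has singular support in $\Lambda_T$, and hence so does $\cF_M$.

Choose a plain point of $D_S$. Near its image, $\cP_v$ is constant for $v\notin S$, and is the constant sheaf on $\{z<f_v\}$, extended by zero, for $v\in S$. Thus $\mu(\cP_v)$ is $k$ for $v\in S$ and zero otherwise, and $\mu(i_e)$ is the identity for the edges of $S$. Comparing with~\eqref{eq rhom}, we find
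$$
\mu(\cF_M)\simeq\RHom(N_S,M).
$$
Now apply Lemma~\ref{lem invol}.
\end{proof}

\subsection{Obstruction to looseness}

The following is the standard argument that stabilizations kill sheaves (compare~\cite{STZ}). We include it because we need it for a single cell and for arbitrary rank.

\begin{prop}\label{prop obstruct}
Let $Z\subset\Lambda_T$ be closed, and let $\cF\in\Sh_Z$.

If a cell $D$ is loose in $Z$, then $\ssupp(\cF)\cap D=\emptyset$.
\end{prop}

\begin{proof}
Take $Y=J^1\R^d$. Choose a small box around the image of a plain point of $D$, and perform the modification of Theorem~\ref{thm h}(3) within the jets over this box. By Theorem~\ref{thm h}(2), the result is $D'=\varphi(D)$, where $\varphi$ is the end of a compactly supported contact isotopy of $Y_D$. By the quantization theorem of Guillermou--Kashiwara--Schapira~\cite{GKS}, there is a complex $\cF'$ with $\ssupp(\cF')=\varphi(\ssupp(\cF))$. By Lemma~\ref{lem invol}(1), it suffices to find one point of $D'$ outside $\ssupp(\cF')$.

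Restrict $\cF'$ to a vertical surface lying over an arc that crosses the new cusp edge and then the boundary of the domain, both transversely. The restriction is noncharacteristic, and in a suitable open part of the surface the front is a kink. Let $A_0$ and $A_3$ be the stalks above and below the two branches. Let $A_1$ be the stalk between the cusp and the crossing, and $A_2$ the stalk between the branches beyond the crossing. Generization gives a commutative square
$$
\begin{array}{ccc}
A_0&\longrightarrow&A_1\\
\downarrow&&\downarrow\\
A_2&\longrightarrow&A_3.
\end{array}
$$

We use the local form of the singular support condition~\cite[Section~3]{STZ}. At the cusp, it says that the composite $A_0\to A_1\to A_3$ is an isomorphism. At the crossing, it says that the induced map
$$
\Cone(A_0\to A_1)\longrightarrow\Cone(A_2\to A_3)
$$
is an isomorphism. By the first condition, $A_1\simeq A_0\oplus V$, where $V$ maps to zero in $A_3$ and isomorphically to $\Cone(A_0\to A_1)$. So the displayed isomorphism is the zero map, and $V\simeq0$. But $V$ is the microlocal stalk of $\cF'$ along the upper branch of the cusp.
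\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
Theorem~\ref{thm loose} gives (3) $\Rightarrow$ (1), and Proposition~\ref{prop obstruct} gives (1) $\Rightarrow$ (2).

For (2) $\Rightarrow$ (3), suppose $S\notin\ol W$, and let $M$ be the module of Corollary~\ref{cor module}. By Proposition~\ref{prop stalk}, the singular support of $\cF_M$ contains $D_S$, and is the closure of a union of cells whose subtrees are not in $W$. These cells lie in the closed set $Z$. Hence $\cF_M\in\Sh_Z$, and (2) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor main}]
A compactly supported complex on $\R^d\times\R$ with empty singular support is zero. So by Lemma~\ref{lem invol} and Theorem~\ref{thm main}, both looseness of $Z$ and the vanishing of $\Sh_Z$ are equivalent to $\ol W$ containing every subtree. By joining, this holds if and only if $\ol W$ contains every one-vertex subtree. By Proposition~\ref{prop thick}, it is enough to compute $\cB$ and check that it contains them all, which takes polynomial time.
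\end{proof}

\subsection{Finite rank}

Part (1) of Theorem~\ref{thm rank} follows from the proofs just given, since in the Dynkin case Corollary~\ref{cor module} provides a finite-dimensional module.

For part (2), let $T$ be the star with center $\rho$ and leaves $1,\ldots,5$, with all edges pointing to $\rho$, and let $d=4$. Write $x_c$ for the coordinate of the edge at the leaf $c$. Then $f_\rho=0$ and $f_c=\chi(x_c)$.

The subtrees are the five leaves and the $32$ subtrees $S_J=T\setminus J$, for $J$ a set of leaves. The set $O_{S_J}$ is the orthant in which $x_c>0$ exactly for $c\in J$. Let $Z$ be obtained from $\Lambda_T$ by deleting the cells $D_{S_J}$ for
\begin{equation}\label{eq six}
J=\{1,2\},\ \{1,3\},\ \{2,3\},\ \{1,4\},\ \{1,5\},\ \{3,4,5\}.
\end{equation}

\begin{lemma}
No cell is loose in $Z$.
\end{lemma}

\begin{proof}
Since all edges point to $\rho$, we have $S_J\ov S_{J'}$ only when $J'\subset J$. None of the sets~\eqref{eq six} contains another, so splitting produces nothing new. All six subtrees contain $\rho$, so joining does not apply. Thus $\ol{W(Z)}=W(Z)$, and we conclude by Theorem~\ref{thm main}.
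\end{proof}

The following completes the proof of Theorem~\ref{thm rank}.

\begin{prop}
Every finite rank object $\cF\in\Sh_Z$ is zero.
\end{prop}

\begin{proof}
Set $z_0=\chi(1/3)$, and let $\cG$ be the restriction of $\cF$ to $\Omega\times\{z_0\}$. The complex $\cF$ vanishes on the unbounded component of the complement of the front. So $\cG$ vanishes where all $x_c<1/3$, and we may extend it by zero to $S^4$.

The restriction is noncharacteristic. Hence $\ssupp(\cG)$ lies in the union of the Legendrian spheres $\Sigma_c$ given by the codirection $-dx_c$ along $\{x_c=1/3\}$. For $c\neq c'$, the covectors $dx_c$ and $dx_{c'}$ are never positive multiples of each other at a point of $S^4$ where $x_c,x_{c'}>0$. Indeed, the point would then be proportional to a vector whose $c$th and $c'$th coordinates have opposite signs. In particular, the spheres $\Sigma_c$ are disjoint.

Let $H_c=\{x_c>1/3\}$, and let $V_c$ be the stalk of $\cG$ at the point $x_c=1$. By the preceding observation, $-dx_c$ avoids $\ssupp(\cG)$ over $1/3<x_c<1$. The microlocal Morse lemma~\cite[Corollary~5.4.19]{KS} therefore gives $R\Gamma(H_c,\cG)\simeq V_c$. By adjunction, we obtain a morphism
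\begin{equation}\label{eq split}
\bigoplus_{c=1}^5V_c\otimes k_{H_c}\longrightarrow\cG.
\end{equation}

Its cone has singular support in the union of the $\Sigma_c$. The cone vanishes at each point $x_c=1$, and also where all coordinates are less than $1/3$. Travel from the point $x_c=1$ to $\partial H_c$ along a path on which the other coordinates are nonpositive. We find a point of $\partial H_c$ with the cone vanishing on both sides. By Lemma~\ref{lem invol}(1), its singular support misses $\Sigma_c$. This holds for every $c$, so the cone is locally constant, and hence zero. Thus~\eqref{eq split} is an isomorphism.

Let $V$ be the stalk of $\cF$ in the interior of the region enclosed by the front of $\Lambda_\rho$. For a nonempty set $J$ of leaves, let $x^J$ be the point with coordinates $1/\sqrt5>1/3$ for $c\in J$, and $-1/\sqrt5$ otherwise. The vertical segment from $(x^J,z_0)$ down into that region meets the front only at height zero, in the image of $D_{S_J}$. For the six sets~\eqref{eq six}, this cell has been deleted. So $\cF$ is constant along the segment, and
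$$
V\simeq\bigoplus_{c\in J}V_c.
$$

Write $n$ and $n_c$ for the total dimensions of the cohomology of $V$ and $V_c$. They are finite by assumption. The first three sets in~\eqref{eq six} give $n_1=n_2=n_3=n/2$. The next two give $n_4=n_5=n/2$. The last gives $n=3n/2$. Hence $V$ and all of the $V_c$ vanish, and so does $\cG$.

It follows that every cell has a plain point with $\cF$ vanishing on both sides. For a leaf $c$, take a point at height $z_0$ where the other coordinates are nonpositive. For $S_J$ with $J$ nonempty, take the point over $x^J$. For $S_\emptyset=T$, take any plain point. By Lemma~\ref{lem invol}, the singular support of $\cF$ is empty, and so $\cF\simeq0$.
\end{proof}

\begin{remark}
For an arbitrary object of $\Sh_Z$, the same argument shows that the five complexes $V_c$ are isomorphic and that $V_1^{\oplus2}\simeq V_1^{\oplus3}$. The sheaves which prevent $Z$ from being loose thus satisfy a relation of the kind found in Leavitt's algebras~\cite{Le}.
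\end{remark}

\end{document}
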